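# Hardness of equations over finite solvable groups without constants and beyond the Fitting length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extending a theorem of Weiß (2020), Idziak, Kawałek, Krzaczkowski and Weiß showed that, under the exponential time hypothesis, equation satisfiability and identity checking over a finite solvable group of Fitting length $d\ge3$ cannot be decided in time $2^{o(\log^{d-1}N)}$. We strengthen this in three ways. First, the bound holds for identities without constants, which answers a question of Weiß and carries the bound over to finite semigroups. Second, polynomial time is already excluded by $\mathsf{FPT}\ne\mathsf{W}[1]$. Third, up to $\log\log N$ factors, the exponent $d-1$ can be replaced by invariants that are never smaller and are unbounded on groups of fixed Fitting length. For satisfiability in a group with a unique maximal normal subgroup, the new exponent is at least the sum of the $p$-lengths minus one.

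## 1 Introduction

Deciding whether an equation has a solution, or whether it holds identically, is one of the basic algorithmic questions of algebra. Over a fixed finite group $G$ one can try all assignments, so the issue is how much better one can do. An *expression* is a word over $G\cup\mathcal X\cup\mathcal X^{-1}$, where $\mathcal X$ is a set of variables. A *term* is an expression without constants. We consider three problems, and write $N$ for the length of the input.

- $\text{EQN-SAT}(G)$: does a given expression evaluate to $1$ under some assignment?
- $\text{EQN-ID}(G)$: does a given expression evaluate to $1$ under all assignments?
- $\text{TERM-ID}(G)$: does a given term evaluate to $1$ under all assignments?

The third problem is a special case of the second, and the second can be solved with $|G|-1$ calls to the first. Lower bounds for TERM-ID therefore apply to all three.

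These problems are in $\mathsf P$ for nilpotent groups [6, 9], and are $\mathsf{NP}$- or $\mathsf{coNP}$-complete for non-solvable groups [9, 10]. For solvable groups the first lower bounds are due to Weiß [20] and, for $S_4$, to Idziak, Kawałek and Krzaczkowski [11]. Under the exponential time hypothesis (ETH), Weiß excluded time $2^{o(\log^2N)}$ for EQN-SAT and EQN-ID in all groups of Fitting length at least four and in some of Fitting length three. The best general result is in [14]: for every Fitting length $d\ge3$, ETH excludes time $2^{o(\log^{d-1}N)}$ for both problems. All these proofs use constants. The constant-free case is posed as an open problem in [20], where it is also identified as the obstacle to a result for semigroup identities.

**Contribution.** Our first result removes the constants and weakens the hypothesis.

**Theorem A.** *Let $G$ be a finite solvable group of Fitting length $d\ge3$.*

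1. *Under ETH, $\text{TERM-ID}(G)$ cannot be decided in time $2^{o(\log^{d-1}N)}$.*
2. *Unless $\mathsf{FPT}=\mathsf W[1]$, none of $\text{TERM-ID}(G)$, $\text{EQN-ID}(G)$ and $\text{EQN-SAT}(G)$ is in $\mathsf P$.*

The same bounds hold for identity checking in every finite semigroup that has such a group as a divisor (Corollary 17).

Our second result raises the exponent. In Section 3 we define an invariant $\rho(G)$ and prove two estimates for it:

- $\rho(G)\ge d-1$ if $G$ has Fitting length $d$;
- $\rho(G)\ge\sum_p\operatorname{len}_p(G)-1$ if $G$ has a unique maximal normal subgroup, where $\operatorname{len}_p$ is the $p$-length.

An *automizer* of $G$ is a quotient $G/C_G(M)$, where $M$ is a chief factor. It is *dominant* if it does not divide any automizer of larger order. Put
$$t_r(N)=\frac{\log^rN}{(\log\log N)^{r-1}}.$$

**Theorem B.** *Let $G$ be a finite solvable group and assume ETH.*

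1. *If $r=\rho(G)\ge2$, then $\text{EQN-SAT}(G)$ cannot be decided in time $2^{o(t_r(N))}$.*
2. *If $H$ is an automizer of $G$ and $r=\rho(H)\ge1$, then $\text{EQN-ID}(G)$ cannot be decided in time $2^{o(t_r(N)\log N)}$. If $H$ is dominant, the same holds for $\text{TERM-ID}(G)$.*

For example, there is a group of order $120$ for which the exponent for EQN-SAT rises from $2$ to $3-o(1)$. For TERM-ID the exponent is unbounded already in Fitting length three. An increase for *every* group should not be expected: under a conjectured circuit lower bound, the exponent $2$ is optimal for randomized algorithms over $S_4$ [1].

Theorem B also applies to groups of Fitting length two. We show that its criterion is exact for two families of groups, under the usual hypotheses of the area (Corollary 16). We do not obtain a full classification of EQN-SAT.

**General approach.** A chief factor $M$ of characteristic $p$ can be used as a gate. It evaluates any function of $k$ elements of $G/C_G(M)$ with an expression of length $2^{O(k)}$, and it adds such values modulo $p$ at no extra cost. Stacking gates gives the divide-and-conquer conjunctions of [11, 14, 20].

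For Theorem B we instead use a stack of gates of characteristic $p$ as a counter, with one digit per gate. The counters for different primes run side by side and count the same violated constraints. The Chinese remainder theorem then multiplies their ranges. This last idea is due to Barrington, Beigel and Rudich [3].

To remove constants we replace them by variables. We then impose finitely many inequations that force these variables to reproduce the multiplication table of a dominant automizer. One iterated commutator tests all inequations in a common chief factor.

**Outline.** Section 2 fixes notation. Section 3 introduces gates and the invariant $\rho$. Section 4 contains the reductions. Section 5 derives the two theorems, gives examples, and treats sharpness and semigroups.

**Related work on equations.** Polynomial-time algorithms are known for many groups of Fitting length two; see [8]. Assuming randomized ETH and the constant degree hypothesis, [15] classifies program satisfiability over finite groups, and [13] classifies EQN-ID.

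The construction of [3] was applied to 3-CNF formulas in [12]. That paper shows that, under ETH, EQN-SAT is not in $\mathsf P$ for the dihedral group $D_m$ when $m$ is odd and has at least two prime divisors. It also combines depth with several primes in modular circuits, by a construction different from our counters. In [15] the dihedral result is extended to a criterion involving the centralizers of two normal subgroups of coprime orders. Superpolynomial hardness arising from two chief factors of different characteristics should thus be credited to [12, 15]. Constants were eliminated for non-solvable groups in [10].

## 2 Preliminaries

Logarithms are to base two. Constants in $O$-notation may depend on the group.

**Complexity.** By the sparsification lemma [16], ETH implies that 3SAT with $m$ clauses cannot be decided in time $2^{o(m)}$. Randomized ETH (rETH) gives the same for bounded-error algorithms. We have $\mathsf{FPT}=\mathsf W[1]$ if and only if the existence of a $k$-clique in an $n$-vertex graph can be decided in time $f(k)\,n^{O(1)}$ for a computable $f$. ETH implies $\mathsf{FPT}\ne\mathsf W[1]$, and the converse is not known. See [7] for these facts.

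**Commutators and chief factors.** Groups are finite and solvable unless stated otherwise. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed. A group *divides* a group or semigroup $S$ if it is a quotient of a subsemigroup of $S$.

A *chief factor* of $G$ is a quotient $M=K/L$ of normal subgroups $L<K$ with no normal subgroup of $G$ strictly between them. It is an elementary abelian $p$-group, and $p$ is its *characteristic*. The conjugates of any nontrivial element of $M$ generate $M$. The centralizer
$$C_G(M)=\{g\in G: [x,g]\in L\text{ for all }x\in K\}$$
is normal and contains $K$. We use two standard facts [19, 5.2.9 and 9.3.1].

- **(F1)** The Fitting subgroup $\operatorname{Fit}(G)$ is the intersection of the centralizers of all chief factors.
- **(F2)** $O_{p',p}(G)$ is the intersection of the centralizers of the chief factors of characteristic $p$.

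The *Fitting length* of the trivial group is $0$. Otherwise it is one more than that of $G/\operatorname{Fit}(G)$. The *$p$-length* $\operatorname{len}_p(G)$ is $0$ if $p\nmid|G|$, and is $1+\operatorname{len}_p(G/O_{p',p}(G))$ otherwise. Neither length increases on passing to subgroups or quotients. On a direct product, each is the maximum over the factors.

**Lemma 1.** *A group of Fitting length $d\ge1$ has a dominant automizer of Fitting length $d-1$.*

*Proof.* By (F1), every automizer is a quotient of $G/\operatorname{Fit}(G)$, and $G/\operatorname{Fit}(G)$ embeds in the product of the automizers. So the largest Fitting length of an automizer is $d-1$. Among the automizers attaining it, choose $H$ of largest order. Any automizer that $H$ divides also has Fitting length $d-1$, so its order is at most $|H|$. ∎

The next observation goes back to P. Hall.

**Lemma 2.** *If $x_1,\dots,x_s\in G$ have pairwise coprime orders and $x_1\cdots x_s=1$, then all $x_i$ equal $1$.*

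*Proof.* This is clear in abelian groups. Applied to $G/G'$, it shows that all $x_i$ lie in $G'$. Now use induction on the derived length. ∎

**Equations in groups.** An assignment $\sigma:\mathcal X\to G$ extends to expressions in the usual way. An expression is an *identity* if all its values are $1$. A *constraint* over $G$ is a pair $(\alpha,S)$, where $\alpha$ is an expression and $S\subseteq G$. It is satisfied by $\sigma$ if $\sigma(\alpha)\in S$. A *system* is a finite set of constraints, to be satisfied simultaneously.

## 3 Gates and towers

**Definition 3.** The *gates* of $G$ are the pairs $(K/L,C)$ generated by the following rules.

- **(G1)** If $M$ is a chief factor, then $(M,C_G(M))$ is a gate.
- **(G2)** Let $(K_1/L_1,C_1)$ and $(K_2/L_2,C_2)$ be gates and put $K=[K_1,K_2]$. If $K/L$ is a chief factor with $[K_1,L_2][L_1,K_2]\le L$, then $(K/L,C_1\cap C_2)$ is a gate.

The *characteristic* of a gate is that of $K/L$.

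By induction, $C$ is normal and $K\le C$ in every gate. Rule (G2) is not needed for Theorem A or for the two estimates on $\rho$. It can increase $\rho$, as Example 14 shows.

The next lemma adapts the interpolation argument of Maurer and Rhodes [18]. Related statements for cyclic groups and for holomorphs appear in [12] and [1].

**Lemma 4.** *Let $(K/L,C)$ be a gate and $a\in K$. Given $b\in G^k$, one can construct in time $2^{O(k)}$ an expression $\Delta_b(X_1,\dots,X_k)$ such that*
$$\Delta_b(x)\in\begin{cases}aL&\text{if }x_i\in b_iC\text{ for all }i,\\ L&\text{otherwise.}\end{cases}$$

*Proof.* It suffices to treat one $a\in K\setminus L$. Modulo $L$, every other element of $K$ is a product of conjugates of $a$, and we can form the same product of conjugates of $\Delta_b$.

Suppose first that the gate comes from (G1). Let $g\notin C$. Since the conjugates of $aL$ generate $K/L$, there is $v\in G$ with $[a^v,g]\notin L$. Hence $a\equiv\prod_j[a^v,g]^{u_j}\pmod L$ for suitable $u_j\in G$. Put
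$$\lambda_g(Z,X)=\prod_j[Z^v,X]^{u_j}.$$
For $z\in K$ and $x\in G$, the value $\lambda_g(z,x)$ lies in $K$, and its class modulo $L$ depends only on $zL$ and $xC$. This class is trivial if $z\in L$ or $x\in C$. It equals $aL$ if $z\in aL$ and $x\in gC$.

Start with the expression $\Delta=a$. For every $i$ and every $c\in G\setminus b_iC$ in turn, replace $\Delta$ by
$$\lambda_{c^{-1}b_i}(\Delta,\;c^{-1}X_i).$$
If $x_i\in b_iC$ for all $i$, every step preserves the class $aL$. Otherwise $x_i=c$ for one of the pairs $(i,c)$. At that step the value falls into $L$, and it stays there. There are at most $k|G|$ steps, and each multiplies the length by at most a constant.

Suppose now that the gate comes from (G2). Choose $a_1\in K_1$ and $a_2\in K_2$ with $a=[a_1,a_2]\notin L$. By induction there are expressions $\Delta^1_b$ and $\Delta^2_b$ for the two given gates and the elements $a_1,a_2$. Modulo $L$, the subgroup $L_1$ commutes with $K_2$, and $L_2$ commutes with $K_1$. So for $z_1\in K_1$ and $z_2\in K_2$, the class $[z_1,z_2]L$ depends only on $z_1L_1$ and $z_2L_2$. Thus $\Delta_b=[\Delta_b^1,\Delta_b^2]$ works. ∎

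For each gate $\Gamma=(K/L,C)$, fix $a_\Gamma\in K\setminus L$. Let $p$ be the characteristic of $\Gamma$, and let $f$ map assignments to $\mathbb F_p$. An expression $\alpha$ *computes $f$ at $\Gamma$* if
$$\sigma(\alpha)\in a_\Gamma^{f(\sigma)}L\quad\text{for all }\sigma.$$
A $\{0,1\}$-valued function $f$ is an *input* of $\Gamma$ with *carrier* $\alpha$ if $f(\sigma)$ is a given function of the coset $\sigma(\alpha)C$.

**Proposition 5.** *Let $\Gamma$ be a gate of characteristic $p$. Let $f$ be a sum of $s$ functions with values in $\mathbb F_p$, each given by a table in at most $k$ inputs of $\Gamma$. Suppose that all carriers have length at most $\ell$. Then $f$ is computed at $\Gamma$ by an expression of length $s\ell\,2^{O(k)}$, which can be constructed in time polynomial in this bound.*

*Proof.* Let $T$ be a transversal of $C$. A summand whose inputs have carriers $\alpha_1,\dots,\alpha_k$ is a function $F$ of the cosets $\sigma(\alpha_i)C$. View $F$ as a function on $T^k$. By Lemma 4 with $a=a_\Gamma$, the summand is computed by
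$$\prod_{b\in T^k}\Delta_b(\alpha_1,\dots,\alpha_k)^{F(b)}.$$
Concatenating the expressions for the summands computes their sum, because $K/L$ is elementary abelian. ∎

**Definition 6.** Let $U$ be a maximal normal subgroup of $G$. A *tower over $U$* is a sequence of gates $\Gamma_j=(K_j/L_j,C_j)$, $1\le j\le h$, with
$$C_1\le U\qquad\text{and}\qquad C_{j+1}\le L_j\quad(1\le j<h).$$
Let $h_p(G,U)$ be the greatest length of a tower over $U$ whose gates all have characteristic $p$. Define
$$\rho(G)=\max_U\sum_p h_p(G,U),$$
with $\rho(1)=0$.

In a tower we have $U\ge C_1>L_1\ge C_2>L_2\ge\cdots$. Hence every subsequence of a tower is a tower.

Let $\xi_i(\sigma)$ be $0$ if $\sigma(X_i)\in U$, and $1$ otherwise. Every Boolean vector occurs as $\xi(\sigma)$ for some $\sigma$. The chain of inclusions gives two facts that we use throughout.

- Each bit $\xi_i$ is an input of every gate of the tower, with carrier $X_i$.
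- A $\{0,1\}$-valued function computed by $\alpha$ at $\Gamma_j$ is an input of $\Gamma_{j+1}$, with carrier $\alpha$. Indeed, its value is $0$ exactly when $\sigma(\alpha)\in L_j$.

**Lemma 7.**

1. *A group of Fitting length $d\ge1$ has a tower of length $d-1$. In particular, $\rho(G)\ge d-1$.*
2. *If $G$ has a unique maximal normal subgroup, then $\rho(G)\ge\sum_p\operatorname{len}_p(G)-1$.*

*Proof.* We use only gates of type (G1). Such a gate of a quotient $G/C$ lifts to a gate of $G$ whose lower subgroup $L$ contains $C$.

(1) For $d=1$ take the empty tower. For $d\ge2$, Lemma 1 gives a chief factor $M$ such that $G/C_G(M)$ has Fitting length $d-1$. Lift a tower of length $d-2$ from this quotient and append $(M,C_G(M))$. Splitting the resulting tower by characteristic gives the bound on $\rho$.

(2) Let $G$ be any solvable group with $l=\operatorname{len}_p(G)\ge1$. We claim that there are $l$ gates of characteristic $p$ with $C_{j+1}\le L_j$ for all $j<l$, and that we can have $C_1\ne G$ unless $G$ has a quotient of order $p$.

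For $l=1$, take a chief factor of characteristic $p$, non-central if possible. If all of them are central, then $G=O_{p',p}(G)$ by (F2), so $G$ has a quotient of order $p$. For $l\ge2$, (F2) gives a chief factor $M$ of characteristic $p$ whose automizer has $p$-length $l-1$. Apply induction to this automizer, lift, and append $(M,C_G(M))$. This proves the claim.

Now let $U$ be the unique maximal normal subgroup. It contains every proper normal subgroup. For $p\ne|G:U|$, the claim gives a tower over $U$ of length $\operatorname{len}_p(G)$. For $p=|G:U|$, it gives a tower after deleting the first gate, since $C_2\le L_1\ne G$. ∎

## 4 Reducing 3SAT and Clique to identities

We first translate 3SAT and Clique into systems with few constraints. We then turn such a system into a single term.

**Proposition 8.** *Suppose that $G$ has a tower of length $e\ge1$.*

1. *A 3-CNF formula with at most $k^{e+1}$ clauses can be transformed in time $2^{O(k)}$ into an equisatisfiable system of $k$ constraints over $G$.*
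2. *Given an $n$-vertex graph and $2\le k\le n$, one can construct in polynomial time a system of $\binom k2$ constraints over $G$ that is satisfiable if and only if the graph has a $k$-clique.*

*Proof.* (1) Repeat clauses until there are exactly $k^{e+1}$. For $1\le j\le e$, divide the list of clauses into consecutive blocks of size $k^j$. We compute at $\Gamma_j$ the truth value of each such block under $\xi(\sigma)$. For $j=1$ this is a function of at most $3k$ bits $\xi_i$. For $j>1$ it is the conjunction of $k$ functions computed at $\Gamma_{j-1}$. By Proposition 5 and induction, all expressions have length $2^{O(k)}$. At level $e$ there are $k$ of them, and we constrain each to lie in $a_{\Gamma_e}L_e$.

(2) Encode vertices by strings of $\lceil\log n\rceil$ bits, and read $k$ such strings from $\xi(\sigma)$. For $i<j$, consider the predicate that the $i$-th and $j$-th strings encode adjacent vertices. It depends on $2\lceil\log n\rceil$ bits, so it is computed at $\Gamma_1$ by an expression of length $n^{O(1)}$. Constrain this expression to lie in $a_{\Gamma_1}L_1$. ∎

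The next construction uses one tower for each prime.

**Proposition 9.** *Let $r=\rho(G)\ge1$ be attained at $U$. Let $\Pi$ be the set of primes with $h_p=h_p(G,U)\ge1$. For $p\in\Pi$, fix a tower over $U$ of characteristic $p$ and length $h_p$, and let $K_p/L_p$ be the chief factor of its last gate.*

*Given $D\ge2$ and a 3-CNF formula $\Phi$ with at most $D^r\lceil\log D\rceil$ clauses, one can construct in time $2^{O(D\log D)}$ expressions $\alpha_p$, for $p\in\Pi$, with values in $K_p$ such that for all $\sigma$*
$$\xi(\sigma)\text{ satisfies }\Phi\iff\sigma(\alpha_p)\in L_p\text{ for all }p\in\Pi.$$

*Proof.* Divide the clauses into $n=D^r$ batches of size at most $\lceil\log D\rceil$. Let $y_i^{(0)}$ be $1$ if $\xi(\sigma)$ violates a clause of the $i$-th batch, and $0$ otherwise. Put $w=\sum_i y_i^{(0)}$, as an integer.

Let $Q_p$ be the least power of $p$ exceeding $D$. Then $0\le w\le D^r<\prod_pQ_p^{h_p}$. Hence
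$$\xi(\sigma)\text{ satisfies }\Phi\iff Q_p^{h_p}\mid w\text{ for all }p\in\Pi.\tag{1}$$

Fix $p$, and write $Q=Q_p\le pD$. Let $\Gamma_1,\dots,\Gamma_{h_p}$ be the chosen tower. As in [3], consider the polynomial over $\mathbb F_p$
$$P(y_1,\dots,y_i)=\sum_{j=0}^{Q-1}(-1)^je_j(y_1,\dots,y_i),$$
where $e_j$ is the $j$-th elementary symmetric polynomial. On the zero vector its value is $1$. On a Boolean vector with $v\ge1$ ones its value is $(-1)^{Q-1}\binom{v-1}{Q-1}$. By Lucas' theorem, $P$ is therefore $1$ when the number of ones is divisible by $Q$, and $0$ otherwise.

Put $z^{(0)}=1$. For $1\le j\le h_p$ define
$$y_i^{(j)}=y_i^{(j-1)}\,P\bigl(y_1^{(j-1)},\dots,y_i^{(j-1)}\bigr),\qquad z^{(j)}=z^{(j-1)}\,P\bigl(y_1^{(j-1)},\dots,y_n^{(j-1)}\bigr).$$
The vector $y^{(j)}$ keeps every $Q$-th one of $y^{(j-1)}$, so it has $\lfloor w/Q^j\rfloor$ ones. By induction, $z^{(j)}$ is $1$ if $Q^j\mid w$, and $0$ otherwise.

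Each function on level $j$ is a polynomial in the functions on level $j-1$. Its degree is at most $Q$, and it has at most $(n+1)^Q=2^{O(D\log D)}$ monomials. For $j=1$, each monomial depends on at most $3Q\lceil\log D\rceil$ bits $\xi_i$. For $j>1$, each monomial depends on at most $Q$ functions from level $j-1$.

By Proposition 5 and induction, the functions on level $j$ are computed at $\Gamma_j$ by expressions of length $2^{O(D\log D)}$. Here we use that the number of levels is constant. Let $\alpha_p$ compute $1-z^{(h_p)}$ at the last gate. The claim follows from (1). ∎

We come to the elimination of constants.

**Theorem 10.** *Let $H=G/C_G(M)$ be an automizer of $G$. A system of $k$ constraints over $H$, of total length $\ell$, can be transformed in time $2^{O(k)}\ell^{O(1)}$ into an expression $\delta$ over $G$ such that*
$$\text{the system is satisfiable}\iff\delta\text{ is not an identity of }G.$$
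*If $H$ is dominant, then $\delta$ can be chosen to be a term.*

**Proof outline.** A constraint $(\alpha,S)$ is equivalent to the inequations $\alpha g^{-1}\ne1$ for $g\notin S$. Lemma 11 gives a term that detects whether a list of inequations holds in *some* automizer. Without constants we cannot prescribe which automizer this is. Lemma 12 supplies a fixed list of further inequations that force it to be isomorphic to $H$ and that name its elements.

The word in Lemma 11 is modelled on the laws that bound centralizers of chief factors in the theory of group varieties [17]. Let $\nu$ be the length of a chief series of $G$. For expressions $\beta_1,\dots,\beta_t$ and new variables $Z$ and $Y_{i,j}$, put
$$\kappa(\beta_1,\dots,\beta_t)=\bigl[Z,\;\beta_1^{Y_{1,1}},\dots,\beta_t^{Y_{1,t}},\;\dots,\;\beta_1^{Y_{\nu,1}},\dots,\beta_t^{Y_{\nu,t}}\bigr].$$
The commutator runs through the list $\beta_1,\dots,\beta_t$ in $\nu$ rounds.

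**Lemma 11.** *Let $g_1,\dots,g_t\in G$. Then $\kappa(g_1,\dots,g_t)$ takes a nontrivial value if and only if some chief factor of $G$ is centralized by none of the $g_j$.*

*Proof.* Suppose that no $g_j$ centralizes $K/L$. For $z\in K\setminus L$ and any $j$, there is $y$ with $[z,g_j^y]\in K\setminus L$. Otherwise $g_j$ would centralize all conjugates of $zL$, and these generate $K/L$. So we can choose $Z$ in $K\setminus L$ and then choose the $Y_{i,j}$ one after another, keeping the commutator in $K\setminus L$.

Conversely, suppose that every chief factor is centralized by some $g_j$. Fix a chief series $G=G_0>G_1>\dots>G_\nu=1$. Assume that the commutator lies in $G_{i-1}$ before round $i$. It stays in $G_{i-1}$ by normality. During the round it meets a conjugate of some $g_j$ that centralizes $G_{i-1}/G_i$, and from then on it lies in $G_i$. After $\nu$ rounds it is trivial. ∎

Let $F$ be the free group on variables $W_g$, for $g\in H$. Let $\pi:F\to H$ be the homomorphism with $\pi(W_g)=g$.

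**Lemma 12.** *If $H$ is dominant, there is a finite set $R\subseteq F\setminus\ker\pi$ with the following property. Whenever $H'$ is an automizer of $G$ and $\psi:F\to H'$ is a homomorphism with $\psi(u)\ne1$ for all $u\in R$, the map $g\mapsto\psi(W_g)$ is an isomorphism $H\to H'$.*

*Proof.* There are finitely many automizers $H'$, and finitely many homomorphisms $\psi:F\to H'$. For each $\psi$ with $\ker\psi\not\subseteq\ker\pi$, put one element of $\ker\psi\setminus\ker\pi$ into $R$.

Suppose that $\psi$ kills no element of $R$. Then $\ker\psi\subseteq\ker\pi$, so $H$ is a quotient of $\psi(F)\le H'$. Since $H$ is dominant,
$$|H|\le|\psi(F)|\le|H'|\le|H|.$$
Thus $\psi$ is surjective and $\ker\psi=\ker\pi$. Hence $\psi=\iota\circ\pi$ for an isomorphism $\iota:H\to H'$, and $\iota(g)=\psi(W_g)$. ∎

*Proof of Theorem 10.* Write $C=C_G(M)$.

*With constants.* For each constraint $(\alpha,S)$, let $\tilde\alpha$ be obtained by lifting the constants of $\alpha$ to $G$. Let $\tilde S$ be the full preimage of $S$. Let $\beta_1,\dots,\beta_t$ list the expressions $\tilde\alpha g^{-1}$, for all constraints $(\alpha,S)$ and all $g\in G\setminus\tilde S$. Put $\delta=\kappa(\beta_1,\dots,\beta_t)$.

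Under a lift of a solution of the system, no $\beta_j$ takes a value in $C$. By Lemma 11, $\delta$ is not an identity. Conversely, if $\sigma(\delta)\ne1$, then $\sigma(\beta_j)\ne1$ for all $j$. So $\sigma(\tilde\alpha)\in\tilde S$ for every constraint, and $\sigma$ projects to a solution.

*Without constants.* Let $H$ be dominant, and let $R$ be as in Lemma 12. We take the variables $W_g$ to be distinct from those of the system. Let $\hat\alpha$ be obtained from $\alpha$ by replacing each constant $g$ with $W_g$. Now let $\beta_1,\dots,\beta_t$ list

- the words in $R$, and
- the terms $\hat\alpha W_g^{-1}$, for all constraints $(\alpha,S)$ and all $g\in H\setminus S$.

Then $\delta=\kappa(\beta_1,\dots,\beta_t)$ is a term.

Suppose that the system has a solution. Lift it to $G$, and assign to each $W_g$ a preimage of $g$. Modulo $C$, a word $u\in R$ evaluates to $\pi(u)\ne1$. The remaining $\beta_j$ are nontrivial modulo $C$ because the constraints hold. By Lemma 11, $\delta$ is not an identity.

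Conversely, suppose that $\sigma(\delta)\ne1$. By Lemma 11 there is a chief factor whose centralizer $C'$ contains none of the $\sigma(\beta_j)$. By Lemma 12, the map $\iota(g)=\sigma(W_g)C'$ is an isomorphism $H\to G/C'$. Define an assignment in $H$ by
$$\tau(X)=\iota^{-1}(\sigma(X)C').$$
For every constraint $(\alpha,S)$ we have $\iota(\tau(\alpha))=\sigma(\hat\alpha)C'$. For $g\notin S$ this differs from $\iota(g)$, since $\sigma(\hat\alpha W_g^{-1})\notin C'$. Therefore $\tau(\alpha)\in S$, and $\tau$ is a solution.

*Size.* The set $R$ depends only on $G$ and $H$. In both cases $t=O(k+1)$, and each $\beta_j$ has length $O(\ell)$. So $\delta$ has length $2^{O(\nu t)}\ell=2^{O(k)}\ell$, and it can be written down within the stated time. ∎

## 5 Consequences

We can now prove the two main theorems.

*Proof of Theorem A.* By Lemma 1, $G$ has a dominant automizer $H$ of Fitting length $d-1$. By Lemma 7, $H$ has a tower of length $d-2\ge1$.

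(1) Given a 3-CNF formula with $m$ clauses, put $k=\lceil m^{1/(d-1)}\rceil$. Apply Proposition 8(1) to $H$, and then Theorem 10. In time $2^{O(k)}$ we obtain a term that is an identity of $G$ if and only if the formula is unsatisfiable. Its length $N$ satisfies $\log^{d-1}N=O(m)$. An algorithm with running time $2^{o(\log^{d-1}N)}$ would thus decide 3SAT in time $2^{o(m)}$.

(2) Proposition 8(2) and Theorem 10 transform a Clique instance, in time $2^{O(k^2)}n^{O(1)}$, into a term that is an identity if and only if there is no $k$-clique. So $\text{TERM-ID}(G)\in\mathsf P$ implies $\mathsf{FPT}=\mathsf W[1]$. A polynomial-time algorithm for either of the other two problems gives one for TERM-ID. ∎

*Proof of Theorem B.* Let $\Phi$ be a 3-CNF formula with $m$ clauses.

(1) Choose the least $D\ge2$ with $D^r\lceil\log D\rceil\ge m$, and take the expressions $\alpha_p$ from Proposition 9. It remains to merge the conditions $\alpha_p\in L_p$ into one equation.

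Let $|G|_p$ be the $p$-part of $|G|$. Choose a positive integer $\varepsilon_p$ that is $1$ modulo $|G|_p$ and $0$ modulo $|G|/|G|_p$. For each tuple $g=(g_p)\in\prod_{p\in\Pi}L_p$, put
$$\beta_g=\prod_{p\in\Pi}\bigl(\alpha_pg_p^{-1}\bigr)^{\varepsilon_p}.$$
If $\sigma(\alpha_p)\in L_p$ for all $p$, then $\sigma(\beta_g)=1$ for the choice $g_p=\sigma(\alpha_p)$.

Conversely, suppose that $\sigma(\beta_g)=1$. The factor indexed by $p$ evaluates to a $p$-element, so every factor is trivial by Lemma 2. Since $K_p/L_p$ has exponent $p$, that factor is congruent to $\sigma(\alpha_p)$ modulo $L_p$. Hence $\sigma(\alpha_p)\in L_p$ for all $p$.

So $\Phi$ is satisfiable if and only if one of the constantly many $\beta_g$ is satisfiable. Their lengths are bounded by some $N=2^{\Theta(D\log D)}$, and
$$t_r(N)=O(D^r\log D)=O(m).$$
Since $r\ge2$, the construction takes time $2^{o(m)}$. A $2^{o(t_r(N))}$ algorithm therefore contradicts ETH.

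(2) Choose the least $D\ge2$ with $D^{r+1}\lceil\log D\rceil^2\ge m$. Split $\Phi$ into $D\lceil\log D\rceil$ subformulas, each with at most $D^r\lceil\log D\rceil$ clauses. Apply Proposition 9 over $H$ to each of them, using the same subgroup $U$ and the same variables. The constraints $(\alpha_p,L_p)$ form a system of $O(D\log D)$ constraints that is satisfiable if and only if $\Phi$ is.

Theorem 10 turns this system into one expression, which is a term if $H$ is dominant. Its length and its construction time are bounded by some $N=2^{\Theta(D\log D)}=2^{o(m)}$. Moreover,
$$t_r(N)\log N=O(D^{r+1}\log^2D)=O(m).$$
The conclusion follows as before. ∎

**Groups for which the exponent increases.** We write $D_m$ for the dihedral group of order $2m$.

**Example 13.** Let $G$ consist of the pairs $(x,y)\in S_4\times D_5$ such that $x$ is even exactly when $y$ is a rotation. This group has order $120$ and Fitting length three. It has chief factors $V_4$, $A_4/V_4$ and $C_5$, of characteristics $2$, $3$ and $5$. All three centralizers lie in $U=A_4\times C_5$, so $\rho(G)\ge3$. Under ETH, $\text{EQN-SAT}(G)$ cannot be decided in time $2^{o(\log^3N/(\log\log N)^2)}$. The bound of [14] excludes only $2^{o(\log^2N)}$.

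For identities, let $m$ be a product of $r\ge1$ distinct odd primes, and let $q\equiv1\pmod m$ be a prime. Let $D_m$ act on $\mathbb F_q^2$ through the coordinate swap and $\operatorname{diag}(\zeta,\zeta^{-1})$, where $\zeta$ has order $m$. This action is faithful and irreducible. The group $G=\mathbb F_q^2\rtimes D_m$ has Fitting length three, and its automizers are $D_m$, $C_2$ and $1$. So $D_m$ is dominant. Its $r$ subgroups of odd prime order show that $\rho(D_m)\ge r$. Under ETH, $\text{TERM-ID}(G)$ cannot be decided in time $2^{o(\log^{r+1}N/(\log\log N)^{r-1})}$.

**Example 14.** Rule (G2) detects hardness that the centralizers of individual chief factors miss. Let $E=\langle u,v\rangle$ be non-abelian of order $125$ and exponent $5$, with center $Z$. Put $B=E\times C_3$. Let $\langle s\rangle\times\langle t\rangle\cong C_4\times C_2$ act on $B$ by
$$u^s=u^2,\quad v^s=v,\quad u^t=u,\quad v^t=v^{-1},$$
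with both $s$ and $t$ inverting $C_3$. The semidirect product $G$ has Fitting length two.

The chief factors of characteristic $5$ have centralizers $B\langle t\rangle$, $B\langle s\rangle$ and $B\langle s^2t\rangle$. Those of characteristic $3$ have centralizer $U=B\langle st\rangle$, of index two. Those of characteristic $2$ are central. So the centralizers of any two chief factors of different characteristics generate $G$.

However, (G2) applied to $\langle u\rangle Z/Z$ and $\langle v\rangle Z/Z$ gives the gate $(Z/1,B)$, and $B\le U$. Together with $(C_3/1,U)$ this shows $\rho(G)\ge2$. Hence $\text{EQN-SAT}(G)\notin\mathsf P$ under ETH.

**Sharpness.** A *program* over a group is a sequence of instructions, each of which reads one input bit and contributes one of two group elements to a product. Call a group *strongly AND-weak* if its programs for the $n$-input AND have length $2^{\Omega(n)}$.

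The *constant degree hypothesis* (CDH) [5] asserts a size bound $2^{\Omega(n)}$ for AND on circuits with three layers: AND gates of bounded fan-in at the inputs, then $\mathrm{MOD}_m$ gates, then one $\mathrm{MOD}_p$ gate. Here $m$ and the prime $p$ are fixed. CDH implies that every extension of a $p$-group by a nilpotent group is strongly AND-weak [5, 15].

The restriction argument in the next proof follows [4, 12].

**Proposition 15.** *If $G=K_1\cdots K_s$ is a product of strongly AND-weak normal subgroups, then $\text{EQN-SAT}(G)\in\mathsf{RP}$.*

*Proof.* Let $\alpha$ have length $N\ge2$, and let $x\in G^n$ be a solution. Fix $K=K_j$ and put
$$S=\{u\in K^n:\alpha(x_1u_1,\dots,x_nu_n)=1\}.$$
This set is nonempty. We show that it has density at least $N^{-O(1)}$ in $K^n$.

Choose $u_1,u_2,\dots$ successively. Let $\mu_i$ be the fraction of extensions of $(u_1,\dots,u_i)$ that lie in $S$. If every choice of $u_i$ has an extension in $S$, make a choice with $0<\mu_i\le\mu_{i-1}$. Otherwise call $i$ *critical*, and choose a value $u_i$ that has such an extension and a value $u_i'$ that has none. In this case $\mu_i\le|K|\mu_{i-1}$. If there are $c$ critical indices, then $1=\mu_n\le|K|^c\mu_0$.

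Moving all constants to the right writes $\alpha(x_1u_1,\dots,x_nu_n)$ as a product of at most $N$ fixed conjugates of the $u_i^{\pm1}$. These all lie in $K$. For each critical $i$, let one input bit choose between $u_i$ and $u_i'$, and keep the other coordinates fixed. This gives a program over $K$ of length at most $N$. Its value is $1$ exactly when no $u_i'$ is chosen, as one sees by considering the first index where one is. So it computes the $c$-input AND. Hence $c=O(\log N)$ and $\mu_0\ge N^{-O(1)}$.

Now multiply $x$ successively by independent uniform elements of $K_1^n,\dots,K_s^n$. Each step takes a solution to a solution with probability at least $N^{-O(1)}$. The final assignment is uniform in $G^n$. So polynomially many random assignments include a solution with high probability. ∎

**Corollary 16.** *Assume rETH and CDH, and let $G$ be solvable.*

1. *$\text{TERM-ID}(G)\in\mathsf{BPP}$ if and only if $G$ has Fitting length at most two.*
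2. *If $|G|=p^aq^b$ for primes $p\ne q$, then $\text{EQN-SAT}(G)\in\mathsf{RP}$ if and only if $G$ has Fitting length at most two.*
3. *If $G/\operatorname{Fit}(G)$ is cyclic, then $\text{EQN-SAT}(G)\in\mathsf{RP}$ if and only if $\rho(G)\le1$.*

*Proof.* Our reductions are deterministic, so under rETH the lower bounds apply to randomized algorithms. This gives the three "only if" statements. The "if" part of (1) follows from [13, Theorem 1.1], which gives a randomized polynomial-time algorithm for EQN-ID in Fitting length at most two under these hypotheses.

For the other two parts, put $B=\operatorname{Fit}(G)$, so that $G/B$ is nilpotent. For each prime $q$, let $K_q/B$ be its Sylow $q$-subgroup. Then $G$ is the product of the normal subgroups $K_q$. By Proposition 15, it suffices to find for each $q$ a prime $p$ such that $K_q/O_p(B)$ is nilpotent.

In (2), take the other prime. The quotient is then a $q$-group.

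In (3), suppose that $K_q$ does not centralize a chief factor $M$. By (F1), $B\le C_G(M)$, so $q$ divides $|G:C_G(M)|$. Since $G/B$ is cyclic, $C_G(M)$ lies in the unique subgroup of index $q$ containing $B$. As $\rho(G)\le1$, all such $M$ have the same characteristic $p$; if there is no such $M$, take any $p$. The chief factors above $B$ are central, and those between $O_p(B)$ and $B$ have characteristic different from $p$. So $K_q$ centralizes all factors of a chief series of $G/O_p(B)$, and $K_q/O_p(B)$ is nilpotent. ∎

### 5.1 Identities in finite semigroups

For a finite semigroup $S$, the problem $\text{TERM-ID}(S)$ asks whether two nonempty words in variables agree under all assignments. For a group this is equivalent to the earlier definition, since inverses and $1$ can be written as powers.

Let $\widetilde G$ be the direct product of the maximal subgroups of $S$. Almeida, Volkov and Goldberg [2, Theorem 1] proved that $\text{TERM-ID}(\widetilde G)$ reduces to $\text{TERM-ID}(S)$ in polynomial time.

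**Corollary 17.** *Suppose that a solvable group of Fitting length $d\ge3$ divides the finite semigroup $S$. Then $\text{TERM-ID}(S)\notin\mathsf P$ unless $\mathsf{FPT}=\mathsf W[1]$. Under ETH, it cannot be decided in time $2^{o(\log^{d-1}N)}$.*

*Proof.* A group dividing $S$ divides a maximal subgroup of $S$ (see [20, Section 5.1]). So $\widetilde G$ is either solvable of Fitting length at least $d$, or non-solvable. In the first case Theorem A applies to $\widetilde G$. In the second, $\text{TERM-ID}(\widetilde G)$ is $\mathsf{coNP}$-complete [10], which implies both assertions for $\widetilde G$. The reduction from [2] increases $\log N$ by at most a constant factor. ∎

## 6 Conclusion

The lower bounds for solvable groups of Fitting length at least three do not depend on constants, and their superpolynomial form needs only $\mathsf{FPT}\ne\mathsf W[1]$. Together with [10, 13], this determines which finite groups admit randomized polynomial-time identity checking without constants, assuming rETH and CDH. Theorem B shows that the Fitting length does not govern the exponent. We do not claim that $\rho$ is the optimal exponent.

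The main remaining problem is the converse of Theorem B(1).

**Question 18.** *Assuming CDH, is $\text{EQN-SAT}(G)$ in $\mathsf{RP}$ whenever $\rho(G)\le1$?*

Corollary 16 gives a positive answer for two families. A small case that we cannot decide is $(C_3\times C_5\times C_7)\rtimes(C_2\times C_2)$, where the kernels of the three actions are the three subgroups of order two.
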